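\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Iso{Isom}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\cohom{cohom}
\newcommand\R{\mathbb R}
\newcommand\HH{{\rm H}}
\newcommand\SL{{\rm SL}}
\newcommand\SO{{\rm SO}}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fe{\mathfrak e}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fr{\mathfrak r}
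\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}
\newcommand\fv{\mathfrak v}
\newcommand\fz{\mathfrak z}

\begin{document}

\title{Rank rigidity for isometric actions on symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study orbit spaces of isometric actions on symmetric spaces of noncompact
type, assuming neither that the action is polar nor that the group is
reductive. For a class of connected groups containing all algebraic ones, we
show that either the orbit space splits off a line at infinity or the action is
the canonical extension of an action on a boundary component whose rank is that
of the action. It follows that the orbit space is Gromov hyperbolic if and only
if the cohomogeneity is at most one or the action is extended from a boundary
component of rank one. Among other applications, we show that an action is a
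canonical extension whenever its orbit space is quasi-isometric to a symmetric
space of noncompact type. Furthermore, without any homogeneity assumption, we
determine the largest dimension of a negatively curved manifold onto which a
given symmetric space of noncompact type admits a Riemannian submersion.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

If a Lie group $H$ acts properly and isometrically on a complete Riemannian
manifold $M$, the distance between orbits turns $M/H$ into a geodesic metric
space. One would like to know which geometries arise in this way when $M$ is
symmetric. The question has been studied mainly for \emph{polar} actions, those
admitting a \emph{section}, i.e.\ a submanifold which meets every orbit and is
everywhere orthogonal to the orbits. In this case $M/H$ is the quotient of a
section by a discrete group.

In compact type, curved sections are a phenomenon of rank one.
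Biliotti~\cite{biliotti} conjectured, and Kollross and Lytchak~\cite{KoLy}
completed the proof, that a nontrivial polar action on an irreducible compact
symmetric space of higher rank has flat sections. The duality of
Kollross~\cite{duality} carries this over to spaces of noncompact type, provided
$H$ is a reductive algebraic subgroup of the isometry group.

Without this hypothesis there is in general no dual action and the statement is
false \cite[Proposition~4.2]{BDT}. Indeed, a noncompact symmetric space admits a
Riemannian submersion onto each of its boundary components, and any action of a
connected group on a boundary component can be pulled back to an action with the
same orbit space. This is the \emph{canonical extension} of Berndt and
Tamaru~\cite{BT}, see also~\cite{DV}. In particular, boundary components of rank
one give rise to negatively curved orbit spaces in every rank. Classification
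results for nonreductive groups have been obtained for cohomogeneity one
\cite{BT}, \cite{SS}, for hyperpolar foliations \cite{BDT} and for polar actions
on certain spaces of rank one \cite{DDK}, \cite{DL}. All of these concern polar
actions.

We will show that canonical extension is the only source of such examples, and
that polarity plays no role in this. Let $M$ be of noncompact type, possibly
reducible. We consider closed connected groups $H$ of isometries which contain
the compact connected subgroups of their Zariski closure and call them
\emph{untwisted}. This includes all connected algebraic subgroups and all
connected subgroups of the solvable part of an Iwasawa decomposition. An
arbitrary closed connected group is normal in an untwisted one, the quotient
being a torus. The \emph{rank} $r$ of the action is the difference between the
cohomogeneities of $H$ on $M$ and on the Furstenberg boundary of~$M$.

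Our main result, Theorem~\ref{ThMain}, says that either some pointed
Gromov--Hausdorff limit of $M/H$ splits off a line, or the action is the
canonical extension of an action on a boundary component of rank $r$. From this
we obtain in Theorem~\ref{ThHyp} a classification of the actions with Gromov
hyperbolic orbit space: \emph{$M/H$ is Gromov hyperbolic if and only if $r\le1$,
and this holds if and only if the action has cohomogeneity at most one or is the
canonical extension of an action on a boundary component of rank one.} The
second alternative of the main theorem also holds whenever $M/H$ is
quasi-isometric to a symmetric space of noncompact type (Theorem~\ref{ThQI}).
Part of this rigidity survives in the absence of a group. We prove in
Theorem~\ref{ThSub} that the base of a Riemannian submersion defined on $M$, if
negatively curved, has dimension at most that of the largest boundary component
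of rank one. This bound is always attained.

In place of a dual action we use the limit of the conjugates of $H$ along a
geodesic running to a generic point at infinity. The limit action has the same
cohomogeneity, and its Lie algebra is adapted to a root space decomposition. The
algebraic part of this method has close predecessors. Section~\ref{Generic} is
an infinitesimal form of the local structure theorem of Brion, Luna and
Vust~\cite{BLV}, whose real version is due to Knop, Kr\"otz and
Schlichtkrull~\cite{KKS} and Knop and Kr\"otz~\cite{KK}. Our rank is modeled on
the real rank of $G/H$ in~\cite{KK}, where the spaces of rank zero are
classified. Over the complex numbers, Panyushev~\cite{panyushev} showed that a
homogeneous space of rank one is spherical or parabolically induced from
$\SL(2)$. The implication (ii)$\Rightarrow$(iii) of Theorem~\ref{ThHyp} is a
real analogue of his theorem. For limits of conjugates of algebraic subgroups
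see~\cite{CDW}. To our knowledge, the results on the metric geometry of orbit
spaces and on Riemannian submersions are new.

\section{Preliminaries}\label{Prelim}

Throughout, $M=G/K$ is a symmetric space of noncompact type with base point $o$,
where $G=\Iso(M)_0$ is identified with the adjoint group of $\fg$. Let
$\fg=\fk\oplus\fp$ be the Cartan decomposition and $\theta$ the Cartan
involution. Let $\kappa$ be the invariant symmetric bilinear form on $\fg$ which
restricts to the Riemannian metric on $\fp=T_oM$. We write $\perp$ for
orthogonality with respect to $\kappa$, and $\ominus$ for orthogonal complements
with respect to the scalar product $-\kappa(X,\theta Y)$. The normal space at
$o$ of the orbit of a group with Lie algebra $\fh$ is $\fh^\perp\cap\fp$.

Fix a maximal abelian subspace $\fa\subseteq\fp$, with centralizer $\fm$ in
$\fk$, restricted roots $\Sigma$, positive roots $\Sigma^+$, simple roots
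$\Lambda$ and Weyl group $W$. The root $\beta$ has root space $\fg_\beta$,
multiplicity $m_\beta$ and dual vector $H_\beta\in\fa$. Put
\[
\fn=\sum_{\beta\in\Sigma^+}\fg_\beta,\qquad \bar\fn=\theta\fn,\qquad
\bar\fq=\fm\oplus\fa\oplus\bar\fn .
\]
The \emph{Furstenberg boundary} of $M$ is the set of conjugates of $\bar\fq$.

For $\Phi\subseteq\Lambda$, let $\Sigma_\Phi$ be the set of roots in the span of
$\Phi$, let $\fa_\Phi\subseteq\fa$ be the common kernel of the elements of
$\Phi$ and let $\fl_\Phi$ be the centralizer of $\fa_\Phi$. Let $\fn_\Phi$ be
the sum of the $\fg_\beta$ with $\beta\in\Sigma^+\setminus\Sigma_\Phi$. It is
the ideal of $\fn$ generated by the $\fg_\delta$, $\delta\in\Lambda\setminus\Phi$,
and $\fq_\Phi=\fl_\Phi\oplus\fn_\Phi$ is a parabolic subalgebra. Capital letters
denote the corresponding connected groups. The totally geodesic submanifold
$B_\Phi=\exp((\fl_\Phi\cap\fp)\ominus\fa_\Phi)\cdot o$ is called a
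\emph{boundary component}. Its rank is $|\Phi|$.

We will use the horospherical decomposition in the following form, see
\cite[Proposition~4.2]{BDT}, \cite{DV}. The group $N_\Phi$ acts freely and
polarly on $M$, and $M/N_\Phi$ is the Riemannian product $\fa_\Phi\times B_\Phi$.
The group $Q_\Phi$ acts on this product by isometries of both factors. On
$\fa_\Phi$ it acts by translations, given infinitesimally by the orthogonal
projection $\fq_\Phi\to\fa_\Phi$. In particular, there is a Riemannian
submersion $\pi_\Phi\colon M\to B_\Phi$ whose fibers are the orbits of
$A_\Phi N_\Phi$. An action on $M$ is called the \emph{canonical extension} of
the action of a closed connected group $H_\Phi\subseteq\Iso(B_\Phi)$ if, up to
an isometry of $M$, its orbits are the preimages of the $H_\Phi$-orbits under
$\pi_\Phi$. Its orbit space is then isometric to $B_\Phi/H_\Phi$.

An element $X\in\fg$ is \emph{elliptic} or \emph{hyperbolic} if $\ad X$ is
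semisimple with imaginary or real eigenvalues, respectively. For a subalgebra
$\fh$, let $\tilde\fh$ be the smallest algebraic subalgebra containing it. We
need the following standard facts, see \cite{BoTi}, \cite{OV}.
\begin{enumerate}
\item[(A1)] We have $[\tilde\fh,\tilde\fh]=[\fh,\fh]$. A subalgebra generated by
algebraic subalgebras is algebraic. An algebraic subalgebra contains the
elliptic and hyperbolic parts of its elements.
\item[(A2)] An algebraic subalgebra is the semidirect sum of a reductive
algebraic subalgebra and its unipotent radical. The unipotent radical conjugates
any reductive algebraic subalgebra into a given such complement.
\item[(A3)] A connected group with algebraic Lie algebra is diffeomorphic, by
multiplication, to $C\times S$, where $C$ is a maximal compact subgroup and $S$
is connected and triangular over $\R$. Each elliptic element of its Lie algebra
is conjugate into the Lie algebra of $C$. Each hyperbolic element is conjugate
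into any given maximal abelian subspace of hyperbolic elements.
\end{enumerate}

A closed connected subgroup $H\subseteq G$ is called \emph{untwisted} if $\fh$
contains all elliptic elements of $\tilde\fh$. If $H$ is any closed connected
subgroup and $C$ is a maximal compact subgroup of $\tilde H$, then
$H^\sharp=CH$ is untwisted and $H^\sharp/H$ is a torus, by (A1) and (A3).

We write $\cohom(H)$ for the cohomogeneity of $H$ on $M$, and $c(H)$ for the
smallest codimension of an $H$-orbit in the Furstenberg boundary. The
\emph{rank} of the action is
\[
r(H)=\cohom(H)-c(H).
\]
For example, $r(H)=\rk M$ if $H=K$, $H=N$ or $H$ is trivial.

\section{Generic isotropy algebras at infinity}\label{Generic}

In this section and the next, $H$ is untwisted. Replacing $H$ by a conjugate, we
may assume that the functions $g\mapsto\dim(\fs\cap\Ad(g)\fu)$ attain their
minima at $g=1$, for
\[
\fs\in\{\fh,\tilde\fh\},\qquad \fu\in\{\bar\fq,\ \fa\oplus\bar\fn,\ \bar\fn\}.
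\]
This assumption is preserved under conjugation by $\bar N$. It implies that
$c(H)$ is the codimension of $\fh+\bar\fq$ in $\fg$.

\begin{lemma}\label{LmGeneric}
For $\fs$ and $\fu$ as above, $[\fg,\fs\cap\fu]\subseteq\fs+\fu$.
\end{lemma}

\begin{proof}
Let $X\in\fg$ and $U\in\fs\cap\fu$. The spaces $\fs\cap\Ad(\exp tX)\fu$ have
constant dimension for small $t$, so they contain a smooth curve $U(t)$ with
$U(0)=U$. Differentiating $\Ad(\exp(-tX))U(t)\in\fu$ gives $U'(0)-[X,U]\in\fu$.
\end{proof}

Let $Z\in\fa$ be such that the positive roots are positive on $Z$ and distinct
roots take distinct values on $Z$. The \emph{leading term} of a nonzero element
of $\fg$ is its nonzero component with the largest eigenvalue of $\ad Z$. It
lies in a root space or in $\fm\oplus\fa$.

\begin{proposition}\label{PropIso}
After conjugating $H$ by an element of $\bar N$, the following statements hold,
where $\fa_0=\fh\cap\fa$.
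\begin{enumerate}
\item $\fh\cap\bar\fq=(\fh\cap\fm)\oplus\fa_0\oplus(\fh\cap\bar\fn)$, and
$\fh\cap\fm$ is algebraic.
\item If the root $\beta$ does not vanish on $\fa_0$, then
$\fg_\beta\subseteq\fh+\sum_\gamma\fg_\gamma$, where $\gamma$ runs through the
negative roots which agree with $\beta$ on $\fa_0$.
\item If an element of $\fh\cap\bar\fn$ has its leading term in $\fg_{-\beta}$,
then $H_\beta\in\fa_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fs\in\{\fh,\tilde\fh\}$ and let $E\in\fs\cap\bar\fn$ have leading term
$E_0\in\fg_{-\beta}$. Modulo $\bar\fn$, the bracket $[\theta E_0,E]$ is a nonzero
multiple of $H_\beta$. By Lemma~\ref{LmGeneric} there is therefore an element
\begin{equation}\label{EqnY}
Y\in\fs\cap(H_\beta+\bar\fn).
\end{equation}
Take $\fs=\tilde\fh$. Then $[Y,E]$ lies in $\fh\cap\bar\fn$ by (A1), and its
leading term is $-|\beta|^2E_0$. Hence $E$ is congruent modulo $\fh$ to an
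element of $\tilde\fh\cap\bar\fn$ which is zero or has a lower leading term. By
induction, $\tilde\fh\cap\bar\fn=\fh\cap\bar\fn$.

The algebraic subalgebra $\tilde\fh\cap\bar\fq$ has unipotent radical
$\tilde\fh\cap\bar\fn$, because $\fm\oplus\fa$ consists of semisimple elements.
By (A2) we may conjugate by $\bar N$ so that it has a reductive complement
$\fr\subseteq\fm\oplus\fa$. By (A1), $\fr=(\fr\cap\fm)\oplus(\fr\cap\fa)$. As $H$
is untwisted, $\fr\cap\fm\subseteq\fh$. This proves (i), and (iii) follows from
(i) and \eqref{EqnY} with $\fs=\fh$.

If $\beta$ does not vanish on $\fa_0$, then
$\fg_\beta=[\fg_\beta,\fa_0]\subseteq\fh+\fa+\bar\fn$ by Lemma~\ref{LmGeneric}.
All three summands are invariant under $\fa_0$. Passing to the weight space of
$\beta|_{\fa_0}$ yields (ii).
\end{proof}

From now on we assume that $H$ is in this position and we put
\[
\fb=\fa\ominus\fa_0,\qquad
\Phi=\{\delta\in\Lambda\mid H_\delta\in\fb\},\qquad
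\Theta=\{\delta\in\Lambda\mid H_\delta\in\fa_0\}.
\]
Thus $\fa_0\subseteq\fa_\Phi$ and $\fb\subseteq\fa_\Theta$. Choosing $Z$ outside
finitely many further proper subspaces, we may assume that for all $w\in W$
\begin{equation}\label{EqnZ}
wZ-Z\in\fa_0\quad\Longrightarrow\quad (w-1)\fa\subseteq\fa_0 .
\end{equation}
Let $g_t=\exp(tZ)$ and $H_t=g_tHg_t^{-1}$. As $t\to\infty$, the Lie algebras
$\fh_t$ of these groups converge in the Grassmannian to the subalgebra
$\fh_\infty$ spanned by the leading terms of the elements of $\fh$. This
subalgebra is the sum of its intersections with $\fm\oplus\fa$ and with the root
spaces. For $\beta\in\Sigma^+$ let
$\fv_\beta=\fg_\beta\ominus(\fh_\infty\cap\fg_\beta)$.

\begin{proposition}\label{PropLim}
The subalgebra $\fh_\infty$ has the following properties.
\begin{enumerate}
\item $\fh_\infty\cap(\fm\oplus\fa)=(\fh\cap\fm)\oplus\fa_0$. If $\beta\in\Sigma^+$
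and $\fh_\infty\cap\fg_{-\beta}\ne0$, then $H_\beta\in\fa_0$.
\item $\fv_\beta=0$ unless $\beta$ vanishes on $\fa_0$, and
$\sum_\beta\dim\fv_\beta=c(H)$.
\item $\fn_\Phi\subseteq\fh_\infty\subseteq\fq_\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) and the first half of (ii) follow from Proposition~\ref{PropIso}. The
second half holds because $\fh\cap\bar\fq$ and $\fh_\infty\cap\bar\fq$ have the
same dimension.

The sum of the positive root spaces on which $\fa_0$ acts nontrivially lies in
$\fh_\infty$, and it is normalized by the remaining positive root spaces. The
subalgebra it generates is therefore an ideal of $\fn$. This ideal contains
$\fg_\delta$ for all $\delta\in\Lambda\setminus\Phi$, hence it contains $\fn_\Phi$.

Finally, let $0\ne E\in\fh_\infty\cap\fg_{-\beta}$ with $\beta\in\Sigma^+$. We
show by induction on the height that $\beta\in\Sigma_\Theta$. For simple $\beta$
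this is (i). Otherwise choose $\delta\in\Lambda$ with $\delta(H_\beta)>0$. Since
$H_\beta\in\fa_0$, we have $\fg_\delta\subseteq\fh_\infty$ by (ii). Since $E$ has
negative weight with respect to $H_\delta$, we have $[\fg_\delta,E]\neq0$. The
induction hypothesis applies to the positive root $\beta-\delta$ and gives
$\beta-\delta\in\Sigma_\Theta$. Then $H_\delta=H_\beta-H_{\beta-\delta}\in\fa_0$,
so $\delta\in\Theta$ and $\beta\in\Sigma_\Theta$.
\end{proof}

\begin{theorem}\label{ThCohom}
We have $r(H)=\dim\fb$. For large $t$, the orbit $H_t\cdot o$ has maximal
dimension and its normal space $\nu_t$ at $o$ is tangent to a fixed totally
geodesic submanifold of rank $r(H)$. The spaces $\nu_t$ converge to
\[
\nu_\infty=\fb\oplus\sum_{\beta\in\Sigma^+}(1-\theta)\fv_\beta .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{PropLim}, $\nu_\infty=\fh_\infty^\perp\cap\fp$, and this
space has dimension $k=\dim\fb+c(H)$. By semicontinuity, $\dim\nu_t\le k$ for
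large $t$.

Let $\fl$ be the centralizer of $\fa_0$. As $\fh_t$ contains $\fa_0$, it is the
sum of its intersections with $\fl$ and $\fl^\perp$, and
\[
\dim(\fh_t\cap\fl)=\dim(\fh_\infty\cap\fl)
=\dim(\fh\cap\fm)+\dim\fa_0+\dim(\fn\cap\fl)-c(H).
\]
The space $\nu_t\cap\fl$ is the orthogonal complement in $\fp\cap\fl$ of the
projection of $\fh_t\cap\fl$. We have $\dim(\fp\cap\fl)=\dim\fa+\dim(\fn\cap\fl)$,
and the kernel of the projection contains $\fh\cap\fm$. Hence
$\dim(\nu_t\cap\fl)\ge k$, with equality only if
$\fh_t\cap\fl\cap\fk=\fh\cap\fm$. We conclude that, for large $t$, equality holds
and $\nu_t$ is a $k$-dimensional subspace of the Lie triple system
$(\fp\cap\fl)\ominus\fa_0$, whose rank is $\dim\fb$. In particular,
$\nu_t\to\nu_\infty$.

It remains to show that $k=\cohom(H)$. By the slice theorem it suffices to prove
that the isotropy algebra
\[
\fh_t\cap\fk=(\fh\cap\fm)\oplus(\fh_t\cap\fk\cap\fl^\perp)
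\]
acts trivially on $\nu_t$. The second summand maps $\nu_t$ into
$\nu_t\cap\fl^\perp=0$. The first one leaves $\fv_\beta$ invariant, and by
Lemma~\ref{LmGeneric} it maps $\fg_\beta$ into
$\fg_\beta\cap(\fh+\bar\fq)\subseteq\fh_\infty$. So it acts trivially on each
$\fv_\beta$, and thus on $\nu_\infty$. For large $t$, orthogonal projection
$\nu_t\to\nu_\infty$ is an isomorphism of $(\fh\cap\fm)$-modules, and the claim
follows.
\end{proof}

\section{Limit actions}\label{Limit}

We now pass from Lie algebras to orbit spaces. A limit of closed subgroups may
in general have larger dimension than its approximants, or infinitely many
components. We must show that this does not happen here.

\begin{lemma}\label{LmGamma}
As $t\to\infty$, the groups $H_t$ converge in the Chabauty topology to a closed
subgroup $\Gamma$ with Lie algebra $\fh_\infty$. The group $\Gamma$ has finitely
many components, and each of them contains an element centralizing $\fb$.
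\end{lemma}

\begin{proof}
Write $\tilde H=CS$ as in (A3). Since $H$ is untwisted, it contains $C$. Hence
$H\cap S$ is connected and $H=C\exp(\fh\cap\mathrm{Lie}\,S)$. Compact linear groups
are algebraic, and the exponential of a matrix with real eigenvalues is given by
an interpolation polynomial. It follows that $H$, and with it the family
$(H_t)$, is definable in the real exponential field. This structure is o-minimal
\cite{wilkie}. We use the following properties of o-minimal structures
\cite[Chapters 3, 4]{vdD}: a definable function of one variable is eventually
monotone, a definable set has finitely many components, and
$\dim(\overline D\setminus D)<\dim D$ for each nonempty definable set $D$.

For $g\in G$, the Euclidean distance from the matrix $g$ to $H_t$ is eventually
monotone in $t$. So the Chabauty limit $\Gamma$ exists. It is the fiber over
$s=0$ of the closure of $D=\{(g,s)\mid s>0,\ g\in H_{1/s}\}$. Therefore $\Gamma$
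has finitely many components and $\dim\Gamma\le\dim H$. Since $\Gamma$ contains
$\exp\fh_\infty$, its Lie algebra is $\fh_\infty$.

By construction, the elements $g_t$ normalize $\Gamma$. Differentiating the curve
$\gamma g_t\gamma^{-1}g_t^{-1}$ shows that
\begin{equation}\label{EqnAdZ}
\Ad(\gamma)Z\in Z+\fh_\infty\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
The subalgebra $\fh_\infty+\fa$ is spanned by $\fh\cap\fm$, $\fa$ and nilpotent
elements, so it is algebraic by (A1). The corresponding connected group is
$A\Gamma_0$, where $\Gamma_0$ is the identity component of $\Gamma$. By (A3) and
\eqref{EqnAdZ}, each component of $\Gamma$ contains an element $\gamma$ with
$\Ad(\gamma)Z\in\fa$. As $Z$ is regular, $\gamma$ normalizes $\fa$ and acts on it
by some $w\in W$. Now $wZ-Z\in\fh_\infty\cap\fa=\fa_0$. By \eqref{EqnZ}, the
orthogonal map $w$ fixes $\fb$ pointwise.
\end{proof}

Since $G$ acts properly on $M$, Chabauty convergence implies
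$d(H_tx,H_ty)\to d(\Gamma x,\Gamma y)$, locally uniformly in $x,y\in M$. As
$M/H_t$ is isometric to $M/H$, the space $M/\Gamma$ is a pointed
Gromov--Hausdorff limit of $M/H$.

\begin{proposition}\label{PropFlat}
Let $\fe=\fa_\Phi\ominus\fa_0$.
\begin{enumerate}
\item There is a constant $L$ such that for all $Y,Y'\in\fb$
\[
|Y-Y'|-L\le d\bigl(\Gamma\exp(Y)o,\ \Gamma\exp(Y')o\bigr)\le|Y-Y'| .
\]
\item The space $M/\Gamma$ is isometric to a product $\fe\times X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose representatives $\gamma_1,\dots,\gamma_n$ of the components of $\Gamma$
which centralize $\fb$, and let $L=\max_i d(o,\gamma_io)$. The composition
\[
\lambda\colon M\longrightarrow M/N_\Theta=\fa_\Theta\times B_\Theta\longrightarrow\fb
\]
of the natural projections is $1$-Lipschitz and maps $\exp(Y)o$ to $Y$ for
$Y\in\fb$. It is $\Gamma_0$-invariant, because $\fh_\infty\subseteq\fq_\Theta$
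and $\fh_\infty\perp\fb$ by Proposition~\ref{PropLim}. For $\gamma\in\Gamma_0$ we
obtain
\[
d\bigl(\exp(Y)o,\gamma\gamma_i\exp(Y')o\bigr)\ge
d\bigl(\exp(Y)o,\gamma\exp(Y')o\bigr)-L\ge|Y-Y'|-L .
\]
This proves the first inequality in (i). The second is obvious.

Let $\Xi=\Phi\cup\Theta$. Then $\fn_\Xi\subseteq\fh_\infty\subseteq\fq_\Xi$ and
$\fe\subseteq\fa_\Phi\cap\fb\subseteq\fa_\Xi$. Thus $M/\Gamma_0$ is the quotient
of $\fa_\Xi\times B_\Xi$ by a group which acts on the first factor by
translations orthogonal to $\fe$. Hence $M/\Gamma_0=\fe\times X''$, where
$\exp\fe$ acts by the translations of the first factor. The finite group
$\Gamma/\Gamma_0$ commutes with these translations, since the $\gamma_i$ do. An
isometry of $\fe\times X''$ commuting with the translations has the form
$(u,x)\mapsto(u+u_0,f(x))$, and $u_0=0$ if it has finite order. This proves (ii).
\end{proof}

\section{Rank rigidity}\label{Rigidity}

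\begin{theorem}\label{ThMain}
Let $M$ be a symmetric space of noncompact type and let $H$ be an untwisted
group of isometries acting with rank $r$. Then there is a set $\Phi$ of at most
$r$ simple roots for which the following statements hold.
\begin{enumerate}
\item Some pointed Gromov--Hausdorff limit of $M/H$ contains a
quasi-isometrically embedded copy of $\R^r$ and splits off $\R^{r-|\Phi|}$
isometrically.
\item If $|\Phi|=r$, then a conjugate of $H$ contains $A_\Phi N_\Phi$, and the
action is the canonical extension of an action on $B_\Phi$.
\item If $\Phi$ is empty, then $\cohom(H)=r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ and $\Phi$ be as in Section~\ref{Generic}. By Theorem~\ref{ThCohom} we
have $\dim\fb=r$, and so $\dim\fe=r-|\Phi|$. Part (i) is
Proposition~\ref{PropFlat}. If $\Phi$ is empty, then $\fn\subseteq\fh_\infty$ and
$c(H)=0$ by Proposition~\ref{PropLim}, which gives (iii).

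Assume $|\Phi|=r$, i.e.\ $\fa_0=\fa_\Phi$. A root in
$\Sigma^+\setminus\Sigma_\Phi$ does not vanish on $\fa_\Phi$, and no negative
root agrees with it on $\fa_\Phi$. Proposition~\ref{PropIso}~(ii) now shows that
$\fn_\Phi\subseteq\fh$. Decomposing $\fh$ under $\fa_\Phi$, we find
\[
\fh=(\fh\cap\theta\fn_\Phi)\oplus(\fh\cap\fl_\Phi)\oplus\fn_\Phi .
\]
Let $H'$ be the identity component of $H\cap Q_\Phi$. It contains
$A_\Phi N_\Phi$. At a point of $B_\Phi$ the Killing fields in $\fn_\Phi$ and those
in $\theta\fn_\Phi$ span the same subspace, since the geodesic symmetry at this
point interchanges the two algebras. Hence the orbits of $H$ and $H'$ have the
same tangent spaces along $B_\Phi$, and therefore on all of $M=H'\cdot B_\Phi$.
By connectedness, $H$ and $H'$ have the same orbits. These are the preimages
under $\pi_\Phi$ of the orbits of the image of $H'$ in $\Iso(B_\Phi)$. The image
is closed, because $Q_\Phi/A_\Phi N_\Phi$ acts on $B_\Phi$ with compact kernel.
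\end{proof}

\begin{theorem}\label{ThHyp}
Let $M$ be a symmetric space of noncompact type and let $H$ be an untwisted
group of isometries, for instance a connected algebraic one. Then the following
are equivalent.
\begin{enumerate}
\item The orbit space $M/H$ is Gromov hyperbolic.
\item The action has rank at most one.
\item The action has cohomogeneity at most one, or it is the canonical extension
of an action on a boundary component of rank one.
\end{enumerate}
\end{theorem}

The actions of cohomogeneity one are classified in~\cite{SS}, and the action on
the boundary component in (iii) may be arbitrary. For the proof we need one more
observation.

\begin{lemma}\label{LmRankOne}
Let $B$ be a noncompact symmetric space of rank one and let $H$ be a closed
connected group of isometries of $B$. Then $B/H$ is Gromov hyperbolic.
\end{lemma}

\begin{proof}
We first show that $H$ preserves a Busemann function or has a quasiconvex orbit.
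Suppose $H$ fixes no point at infinity. Then $\tilde H$ lies in no proper
parabolic subgroup, so it is reductive with compact center. By the
Karpelevich--Mostow theorem, see \cite[Section~3]{duality}, it has a totally
geodesic orbit. Its commutator subgroup, which lies in $H$, is transitive on
this orbit. Now suppose $H$ fixes a point $\xi$ at infinity, but not the Busemann
functions at $\xi$. Then $H$ contains an axial isometry whose axis $\sigma$ ends
at $\xi$. The union $H\cdot\sigma$ of geodesics ending at $\xi$ is quasiconvex,
and it is at finite Hausdorff distance from an orbit.

Let $f$ be an invariant Busemann function or the distance from a quasiconvex
orbit $O$. On $B$ and on $B/H$ put $(x|y)=\frac12(f(x)+f(y)-d(x,y))$. It suffices
to find $\delta$ such that
\begin{equation}\label{EqnGromov}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta
\end{equation}
holds in $B/H$. Indeed, the usual proof that hyperbolicity is independent of the
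base point \cite[Chapter~III.H]{BH} then gives the four point condition, from
which $f$ cancels. Given three orbits, we can choose representatives $x,y,z$
which realize both products on the right of \eqref{EqnGromov}. The product on
the left can only increase when we pass from $B$ to $B/H$.

If $f$ is a Busemann function, then \eqref{EqnGromov} holds in $B$, being a limit
of the inequalities for base points tending to infinity, and we are done. In the
other case all products in $B/H$ are nonnegative, so we may assume that $(x|y)$
and $(y|z)$ are positive. Let $\bar x,\bar y,\bar z\in O$ be points nearest to
$x,y,z$. As $O$ is quasiconvex, there is a constant $L$, depending only on $O$,
such that $d(\bar x,\bar y)>L$ would imply $d(x,y)\ge f(x)+f(y)$. Hence $\bar x$
and $\bar z$ are within $L$ of $\bar y$. So $f$ differs by at most $L$ from
$d(\cdot,\bar y)$ at the three points, and \eqref{EqnGromov} follows from the
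hyperbolicity of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThHyp}]
A pointed limit of a $\delta$-hyperbolic space is $\delta$-hyperbolic and contains
no quasi-isometrically embedded plane. Thus (i) implies (ii) by
Theorem~\ref{ThMain}~(i). Assume (ii). Either $\Phi$ is empty, and then
$\cohom(H)\le1$, or $|\Phi|=r=1$, and then the action is extended from $B_\Phi$.
This is (iii). Finally, an orbit space of dimension at most one is a point or a
one-dimensional manifold, possibly with boundary, and so it is hyperbolic. In
the other case of (iii) we apply Lemma~\ref{LmRankOne}.
\end{proof}

\begin{example}\label{ExplTwist}
The hypothesis on $H$ cannot be omitted. Let $M=\HH^2\times\HH^2$, where both
factors have curvature $-1$. Let the group $AN$ of the first factor act on the
second by rotations about a point, the angle being the $A$-coordinate. The
resulting action on $M$ has cohomogeneity two and is not extended from either
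factor. Its orbit space is the plane with the metric
$d\rho^2+\tanh^2\!\rho\,d\varphi^2$, which is quasi-isometric to a ray. Here
$H^\sharp=AN\times\SO(2)$ acts with cohomogeneity one.
\end{example}

\section{Some applications}\label{Applications}

For arbitrary connected groups, Theorem~\ref{ThHyp} yields a necessary condition.

\begin{corollary}\label{CorTwist}
Let $H\subseteq G$ be any closed connected subgroup. If $M/H$ is Gromov
hyperbolic, then the extension $H^\sharp$ of $H$ by a torus satisfies
condition~{\rm(iii)} of Theorem~\ref{ThHyp}.
\end{corollary}

\begin{proof}
Suppose $r(H^\sharp)\ge2$. By Proposition~\ref{PropFlat}~(i), there are
arbitrarily large flat discs in $M$ whose projections to $M/H^\sharp$ decrease
distances by at most $L+1$. The same then holds for their projections to $M/H$,
so $M/H$ is not hyperbolic.
\end{proof}

The next statement concerns the groups considered in~\cite{duality}. For polar
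actions it says that a section cannot be a real hyperbolic space of dimension at
least two, cf.\ \cite[Theorems~6.2, 6.3]{duality}.

\begin{corollary}\label{CorRed}
Let $M$ be irreducible of rank at least two and let $H$ be a connected reductive
algebraic group of isometries. Then $M/H$ is Gromov hyperbolic if and only if
$\cohom(H)\le1$.
\end{corollary}

\begin{proof}
If $M/H$ is hyperbolic and $\cohom(H)\ge2$, then by the proof of
Theorem~\ref{ThHyp} we may assume $\fn_\Phi\subseteq\fh$ with $|\Phi|=1<\rk M$.
Being invariant under some Cartan involution, $\fh$ also contains the nilradical
of a parabolic subalgebra opposite to $\fq_\Phi$. The two nilradicals generate
the simple Lie algebra $\fg$, a contradiction.
\end{proof}

\begin{corollary}\label{CorCurv}
Let $H$ be untwisted with $\cohom(H)\ge2$. The action is the canonical extension
of an action on a boundary component of rank one in each of the following cases.
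\begin{enumerate}
\item The sectional curvature of the principal stratum of $M/H$ is bounded above
by a negative constant.
\item $\cohom(H)=2$ and $H$ has no open orbit in the Furstenberg boundary.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{ThHyp} it suffices to show $r(H)\le1$. In case (ii) this is
clear. If $r(H)\ge2$, then by Theorem~\ref{ThCohom} there are planes normal to
orbits of maximal dimension whose curvature in $M$ tends to zero. The principal
orbits are dense, so O'Neill's formula contradicts (i).
\end{proof}

\begin{theorem}\label{ThQI}
Let $H$ be untwisted and assume that $M/H$ is quasi-isometric to a symmetric
space $X$ of noncompact type. Then the action is the canonical extension of an
action on a boundary component of rank $r(H)\le\rk X$.
\end{theorem}

\begin{proof}
Since $X$ is homogeneous, the limit in Theorem~\ref{ThMain}~(i) is also
quasi-isometric to $X$. An asymptotic cone $X_\omega$ of $X$ is a thick Euclidean
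building of dimension $\rk X$ without Euclidean factor, and its homeomorphisms
map apartments to apartments \cite[Theorem~5.2.1, Proposition~6.4.1]{KlLe}. It
contains a bi-Lipschitz copy of $\R^{r(H)}$, so $r(H)\le\rk X$.

Suppose $|\Phi|<r(H)$. Then $X_\omega$ is bi-Lipschitz equivalent to a product
with a factor $\R$. Pushing along this factor, we obtain a nontrivial
homeomorphism which is the identity outside a bounded set. Two apartments which
agree outside a bounded set coincide, so this homeomorphism preserves every
apartment. But each point of $X_\omega$ is the intersection of the apartments
containing it. This contradiction shows that Theorem~\ref{ThMain}~(ii) applies.
\end{proof}

\section{Riemannian submersions}\label{Submersions}

We now drop the group altogether. The degeneration used above is still
available, with a coisotropic subspace of $\fg$ in the role of $\fh^\perp$.

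\begin{theorem}\label{ThSub}
Let $M$ be a symmetric space of noncompact type and let $\pi\colon M\to X$ be a
Riemannian submersion onto a manifold of negative sectional curvature and of
dimension $q\ge2$. Then there is a simple root $\alpha$ such that every
horizontal vector is congruent under $G$ to a multiple of $H_\alpha$, and
\[
q\le1+m_\alpha+m_{2\alpha}=\dim B_{\{\alpha\}} .
\]
\end{theorem}

Equality holds for the submersions $\pi_{\{\alpha\}}$. For example, the base has
dimension at most two if $M=\SL(n,\R)/\SO(n)$, and at most three if $M$ is of
type~IV.

We identify $T_xM$ with the subspace $\fp_x\subseteq\fg$ given by the Cartan
decomposition at $x$, and we denote the horizontal space at $x$ by $\nu_x$. Let
$\gamma$ be a horizontal geodesic with unit velocity $Y\in\fp_x$, and let $\fz$
be the centralizer of $Y$ in $\fp_x$. The elements of $\fz$ extend to parallel
Jacobi fields along $\gamma$.

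The Jacobi fields along $\gamma$ form the tangent space of $TM$ at $Y$, with the
symplectic form $\omega(J_1,J_2)=\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle$.
The \emph{holonomy fields} are those given by variations of $\gamma$ through
horizontal lifts of $\pi\circ\gamma$. They are vertical, the nonzero ones have no
zeros, and they form an isotropic subspace $I$. Its $\omega$-orthogonal
complement $I^\omega$ is the tangent space of the horizontal bundle at $Y$.
Moreover, $\pi$ identifies $I^\omega/I$ symplectically with the space of Jacobi
fields along $\pi\circ\gamma$. See \cite{GW}, \cite{lytchak} for these facts.

\begin{lemma}\label{LmParallel}
The parallel fields given by $\fz\ominus\R Y$ are holonomy fields.
\end{lemma}

\begin{proof}
The manifold $X$ is complete and negatively curved. Hence the Jacobi fields
along $\pi\circ\gamma$ which are bounded in forward, respectively backward, time
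form two Lagrangian subspaces. Their nonzero elements have no zeros, and their
intersection is spanned by the velocity field. Their preimages $\mathcal L_\pm$
in $I^\omega$ are Lagrangian, again without zeros, and
$\mathcal L_+\cap\mathcal L_-=I\oplus\R\gamma'$.

In a parallel frame, each of the spaces $\mathcal L_\pm$ is thus given by an
equation $J'=UJ$, where $U$ is a symmetric solution of $U'+U^2=(\ad Y)^2$ defined
on all of $\R$. Let $S$ be the nonnegative square root of $(\ad Y)^2$ on $\fp_x$.
Riccati comparison \cite{EH} with the solutions $S\coth((t\pm s)S)$, for
$s\to\infty$, gives $-S\le U\le S$. Therefore $U$ vanishes on $\ker S=\fz$. So the
parallel fields given by $\fz$ lie in $I\oplus\R\gamma'$, and those orthogonal to
$\gamma'$ lie in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSub}]
Let $\mathcal C\subset TM$ be the manifold of horizontal unit vectors. It is
connected, as $q\ge2$. Its tangent space at $Y$ is $(I\oplus\R\gamma')^\omega$,
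which is coisotropic. By Lemma~\ref{LmParallel}, each $J$ in this space satisfies
$J'(0)\perp\fz$. This means that $J$ is the restriction of a Killing field, i.e.\
that it is tangent to the $G$-orbit of $Y$ in $TM$. Hence all smooth
$G$-invariant functions on $TM$ are constant on $\mathcal C$, and $\mathcal C$
lies in a single $G$-orbit $\mathcal O$.

We may assume $x=o$ and $Y\in\fa$. Regarding tangent vectors as elements of
$\fg$ defines a fibration $\mu\colon\mathcal O\to\Ad(G)Y$. Its fiber over $Y$ is
the parallel set $P=\{y\in M\mid Y\in\fp_y\}$, which is connected and contains
$A\cdot o$. The tangent vectors of the fibers are parallel Jacobi fields. By
Lemma~\ref{LmParallel}, the closed submanifold $\mathcal C$ is therefore a union
of fibers. Let $T\subseteq[\fg,Y]$ be the tangent space of the manifold
$\mu(\mathcal C)$ at $Y$. Comparing the tangent spaces of
$\mathcal C=\mu^{-1}(\mu(\mathcal C))$ with those of the fibers of $TM$, we find
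\begin{equation}\label{EqnNu}
\nu_y=\R Y\oplus(T\cap\fp_y)\qquad\text{for all }y\in P .
\end{equation}
On Killing fields, $\omega$ is up to sign the pull-back of the form
$([E,Y],[E',Y])\mapsto\kappa(Y,[E,E'])$ on $[\fg,Y]$. Hence $T$ is coisotropic for
this form. Since $\dim M-\dim P=\frac12\dim[\fg,Y]$, we have
\begin{equation}\label{EqnDimT}
\dim T=\dim\mathcal C-\dim P=q-1+\tfrac12\dim[\fg,Y].
\end{equation}

Let $g_t=\exp(tZ)$, where the roots take distinct nonzero values on $Z\in\fa$.
The maps $\Ad(g_t)$ fix $Y$ and preserve the form on $[\fg,Y]$. So the spaces
$T_t=\Ad(g_t)T$ converge to a coisotropic subspace $T_\infty=\sum_\beta T^\beta$
with $T^\beta\subseteq\fg_\beta$, where the sum is over the roots with
$\beta(Y)\neq0$. The form pairs $\fg_\beta$ with $\fg_{-\beta}$ by a multiple of
$\kappa$, and so coisotropy means that $T^\beta+\theta T^{-\beta}=\fg_\beta$. It
follows from \eqref{EqnDimT} that
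\[
T_\infty\cap\fp=\sum_{\beta(Y)>0}(1-\theta)\bigl(T^\beta\cap\theta T^{-\beta}\bigr)
\]
has dimension $q-1$. By \eqref{EqnNu}, $\R Y\oplus(T_t\cap\fp)$ is the translate
under $g_t$ of a horizontal space. Thus $T_t\cap\fp$ has dimension $q-1$ as well
and converges to $T_\infty\cap\fp$. We conclude that every unit vector of
$\R Y\oplus(T_\infty\cap\fp)$ lies in $\Ad(K)Y$.

Let $V$ be a unit vector in the summand belonging to a root $\beta$. Write
$Y=Y_0+sE$, where $\beta(Y_0)=0$ and $E=H_\beta/|\beta|$. Then $s>0$. The vectors
$E$ and $V$ span the tangent space of a totally geodesic hyperbolic plane, whose
rotations fix $Y_0$. Hence $\cos\varphi\,Y+\sin\varphi\,V$ is conjugate under $K$
to
\[
\cos\varphi\;Y_0+\bigl(s^2\cos^2\varphi+\sin^2\varphi\bigr)^{1/2}E .
\]
This is a continuous curve in the finite set $\fa\cap\Ad(K)Y$, so it is constant
and $Y_0=0$. Therefore $Y$ is a multiple of $H_\alpha$ for some indivisible root
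$\alpha$, only $\alpha$ and $2\alpha$ contribute to $T_\infty\cap\fp$, and
$q-1\le m_\alpha+m_{2\alpha}$. It remains to note that every indivisible root is
conjugate under $W$ to a simple one.
\end{proof}

\section{Conclusion}\label{Conclusion}

Degenerating an action towards a generic point at infinity gives access to
groups for which no dual action exists. For untwisted groups it shows that, in
cohomogeneity at least two, a hyperbolic orbit space always comes from a
boundary component of rank one. In this sense the principle behind Biliotti's
conjecture holds in noncompact type without polarity and without reductivity.

We have left two questions open. For groups which are not untwisted,
Corollary~\ref{CorTwist} gives only a necessary condition for hyperbolicity, and
Example~\ref{ExplTwist} shows that a complete answer must allow for further
actions. For inhomogeneous Riemannian submersions, Theorem~\ref{ThSub} determines
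the type of the horizontal vectors and the largest possible dimension of the
base. We have not proved that such a submersion factors through one of the maps
$\pi_{\{\alpha\}}$, and it would be interesting to know whether this is always
the case.

\end{document}
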